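\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{{\mathfrak e}}
\DeclareMathOperator\Lip{Lip}
\DeclareMathOperator\tr{Tr}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\dist{dist}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Finite spectral triples for spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite real spectral triples on full matrix algebras are constructed that converge to any given closed connected Riemannian spin manifold, both in the norm resolvent sense and in the spectral propinquity. In even dimensions the limit is the Dirac operator itself. In odd dimensions, or when a chirality operator is required, it is two copies of the Dirac operator, and one copy is shown to be impossible. For even-dimensional tori, with any flat metric and spin structure, a second construction has a spectrum given exactly by quantum integers. These results extend those of Barrett and Gaunt for the two-dimensional torus.
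\end{abstract}

\section{Introduction}
A real spectral triple records a spin manifold through its functions, its spinor fields and its Dirac operator \cite{Connes}. The axioms still make sense when the functions are replaced by matrices and the Hilbert space has finite dimension. The resulting fuzzy spaces \cite{Barrett} have been proposed as models of geometry with a high-energy cut-off, so it is important to know which manifolds occur as their limits. The familiar examples, the sphere and the torus, rely on a large group of symmetries. This paper shows that no symmetry is needed.

\paragraph{The fuzzy torus} Barrett and Gaunt \cite{BG} used clock and shift matrices to construct finite real spectral triples for the two-dimensional torus. Their metrics are the pull-backs of the square metric by integer matrices, and their spectra are the commutative ones with quantum integers in place of integers. The spinors are doubled, and a non-simple algebra is used to reach all four spin structures. Each fixed mode has the expected limit, but convergence of the triples is not established.

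\paragraph{Limits} Latr\'emoli\`ere's spectral propinquity \cite{Lprop,Lspec} is a distance between spectral triples that controls both the Connes metric and the Dirac operator. Certain fuzzy tori converge for this distance, though to a non-standard triple on the torus \cite{Lfuzzy}. The closest result to the present one is the recent paper \cite{Ltwist}, where fuzzy tori converge to an amplification of the flat Dirac triple, with $2^n$ spinor components in dimension $n\ge2$. The approximating triples there are twisted, which means that the commutator with the Dirac operator is modified. Spectral truncations \cite{vS} keep the commutator but replace the algebra by an operator system.

\paragraph{The results} The main result is Theorem \ref{thm:main}. Let $M$ be any closed connected Riemannian spin manifold, of dimension $n$, with Dirac operator $D_M$. There are finite real spectral triples with algebra $M_N(\C)$ and Hilbert space $V\otimes M_N(\C)$, where $V$ depends only on $n$, that converge to $M$ in the spectral propinquity and in the norm resolvent sense. They are untwisted and satisfy the first-order condition exactly. There are two versions:
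\begin{itemize}
\item for even $n$, triples without a chirality operator whose limit is $D_M$;
\item for every $n$, triples with a chirality operator whose limit is $D_M\oplus(-D_M)$.
\end{itemize}
Theorem \ref{thm:doubling} shows that these multiplicities are the best possible. In particular, \emph{the Dirac triple of $M$ is a limit of finite-dimensional spectral triples in the spectral propinquity if and only if $n$ is even}.

The general construction gives no formula for the spectrum. It also makes off-diagonal matrices have very large Lipschitz seminorm, so that each fuzzy space is metrically close to a lattice. For tori there is a more symmetrical alternative. Theorem \ref{thm:flat} extends the exact spectrum of \cite{BG} to all even dimensions, flat metrics and spin structures, always on a simple algebra. Only convergence of the spectrum is claimed for that family. Non-commutative limits, which are included in \cite{Ltwist}, are not considered here.

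Several ingredients come from lattice field theory. Unwanted modes are removed by a Wilson term \cite{Wilson}, for which norm resolvent convergence in flat space is proved in \cite{CGJ,Nakamura}. Curved spaces are embedded in a flat lattice in \cite{AF}, and Wilson operators on Riemannian manifolds are also studied in \cite{Brower,FM}. Theorem \ref{thm:doubling} is a relative of the Nielsen--Ninomiya theorem \cite{NN}. What has to be added is a way of satisfying the axioms for a full matrix algebra while keeping the correct Connes metric. This is done by placing the states on the directed diagonals of lattice cells, with the left action at one end and the right action at the other. The first-order condition then says that only one end moves at a time, as in Krajewski's diagrams \cite{Krajewski}.

\paragraph{Summary} Section \ref{sec:triples} gives the definitions and a criterion for convergence. Flat tori are treated in Section \ref{sec:torus}, which is independent of what follows it. A lattice operator approximating $D_M$ is constructed in Section \ref{sec:lattice}. In Section \ref{sec:fuzzy} it is turned into a fuzzy space and the main theorem is proved. The necessity of doubling is shown in Section \ref{sec:doubling}.

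\section{Finite spectral triples}\label{sec:triples}

\subsection{Fuzzy spaces}
The axioms are those used in \cite{Barrett,BG}.

\begin{definition}
A \emph{finite real spectral triple} is a unital $*$-algebra $\cA$ acting faithfully on a finite-dimensional Hilbert space $\cH$, a Hermitian operator $D$ and an antiunitary map $\cJ$, such that for all $b,b'\in\cA$
\[
[b,\cJ b'\cJ^{-1}]=0,\quad [[D,b],\cJ b'\cJ^{-1}]=0,\quad \cJ^2=\epsilon,\quad \cJ D=\epsilon'D\cJ .
\]
In even KO-dimension there is also a chirality operator. This is a Hermitian involution $\Gamma$ that commutes with $\cA$, anticommutes with $D$ and obeys $\cJ\Gamma=\epsilon''\Gamma\cJ$. The signs are
\[
\begin{array}{c|cccccccc}
\text{KO-dimension}&0&1&2&3&4&5&6&7\\ \hline
\epsilon&+&+&-&-&-&-&+&+\\
\epsilon'&+&-&+&+&+&-&+&+\\
\epsilon''&+&&-&&+&&-&
\end{array}
\]
It is a \emph{fuzzy space} with spinor space $V$ if $\cA=M_N(\C)$ acts by left multiplication on $\cH=V\otimes M_N(\C)$, the real structure is $\cJ(v\otimes b)=J_Vv\otimes b^*$, and $\Gamma$, if present, acts on $V$ alone.
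\end{definition}

Let $\Theta$ be a Hermitian operator on $V\otimes\C^N$, anticommuting with $\Gamma$ if there is one. It acts in $\cH$ on the left, and
\begin{equation}\label{eq:theta}
D=\Theta+\epsilon'\cJ\Theta\cJ^{-1}
\end{equation}
satisfies the axioms, because the first term commutes with the right action and the second with the left action \cite{Barrett}. Note that $\|[D,b]\|=\|[\Theta,b]\|$.

\subsection{Limits}
A spectral triple has the seminorm $L(b)=\|[D,b]\|$ on self-adjoint elements and the graph norm $|\psi|_D=\|\psi\|+\|D\psi\|$. It is called \emph{metric} if the distance $\sup_{L(b)\le1}|\varphi(b)-\varphi'(b)|$ between states induces the weak-$*$ topology. In finite dimensions this just says that $L$ vanishes only on scalars. For an operator of Dirac type on a closed connected manifold, $L(F)$ is the Lipschitz constant $\Lip F$ and the triple is metric.

The spectral propinquity is used in the form given in \cite{Lspec} and summarised in \cite{Lalmost}. A \emph{tunnel} between metric triples $(\cA_i,\cH_i,D_i)$, $i=1,2$, has the following data.
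\begin{itemize}
\item Unital C$^*$-algebras $\mathfrak A,\mathfrak B$ with lower semicontinuous Leibniz seminorms $L,L'$, each metrising the state space as above.
\item An $\mathfrak A$--$\mathfrak B$ C$^*$-correspondence with a densely defined norm $|\cdot|\ge\|\cdot\|$ whose unit ball is compact. For self-adjoint $w\in\mathfrak A$ it satisfies
\begin{equation}\label{eq:leibniz}
|w\omega|\le(\|w\|+L(w))|\omega|,\qquad
L'(\mathrm{Re}\langle\omega,\omega'\rangle),\ L'(\mathrm{Im}\langle\omega,\omega'\rangle)\le2|\omega||\omega'|.
\end{equation}
\item Surjective morphisms $w\mapsto w_i$, $\omega\mapsto\omega_i$ onto the $\cA_i$--$\C$ correspondences $\cH_i$, for which the quotients of $L$ and $|\cdot|$ are the seminorm and graph norm of $D_i$.
\end{itemize}
The \emph{extent} is at most $\varepsilon$ if, for each $i$, every state of $\mathfrak A$ or $\mathfrak B$ is within $\varepsilon$ of a state pulled back by the $i$-th morphism. The propinquity is the infimum, capped at $\sqrt2/2$, of those $\varepsilon$ for which there is a tunnel of extent at most $\varepsilon$ with one further property. Each vector in either graph-norm unit ball must belong to a pair $\xi_1,\xi_2$, one in each ball, with
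\begin{equation}\label{eq:sep}
|\langle\xi_1,e^{itD_1}\omega_1\rangle-\langle\xi_2,e^{itD_2}\omega_2\rangle|\le\varepsilon
\qquad(0\le t\le1/\varepsilon,\ |\omega|\le1).
\end{equation}

It is easier to work with maps between the Hilbert spaces. Let $U_N\colon\cH\to\cH_N$ be partial isometries with $U_N^*U_N\to1$ strongly. For a compact operator $k$, write
\[
k_N\rightrightarrows k\quad\text{if}\quad\|k_N-U_NkU_N^*\|\to0 .
\]
This relation respects sums, products and adjoints. \emph{Norm resolvent convergence} means $(D_N-i)^{-1}\rightrightarrows(D-i)^{-1}$. By the Stone--Weierstrass theorem it implies $g(D_N)\rightrightarrows g(D)$ for all $g\in C_0(\R)$, so the eigenvalues converge with their multiplicities.

The proof of the next lemma uses the usual direct-sum form of tunnel; compare the criteria in \cite{FLP,Lalmost}.

\begin{lemma}\label{lem:criterion}
Let $D$ be of Dirac type on a closed connected manifold $M$, and let $(\cA_N,\cH_N,D_N)$ be finite-dimensional metric triples with seminorms $L_N$. Suppose there are partial isometries $U_N$ as above and unital $*$-homomorphisms $\kappa_N\colon C(M)\to\cA_N$ such that
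\begin{enumerate}
\item[(i)] $(D_N-i)^{-1}\rightrightarrows(D-i)^{-1}$;
\item[(ii)] $\kappa_N(F)U_N-U_NF\to0$ strongly for every $F\in C(M)$;
\item[(iii)] the Hausdorff distance in $\cA_N$ between $\{\kappa_N(F):F\text{ real},\ \Lip F\le1\}$ and $\{b=b^*:L_N(b)\le1\}$ tends to zero.
\end{enumerate}
Then the triples converge to $(C(M),\cH,D)$ in the spectral propinquity.
\end{lemma}

\begin{proof}
Let $\cB,\cB_N$ be the unit balls of the graph norms. Given $\eta>0$, choose $g\in C_c(\R)$ with $0\le g\le1$ and $g=1$ on $[-1/\eta,1/\eta]$. To $\psi\in\cB$ associate $\xi=g(D_N)U_N\psi$, and to $\xi\in\cB_N$ associate $\psi=g(D)U_N^*\xi$. Apply (i) to $g(x)$ and $xg(x)$. In both cases the new vector has graph norm at most $1+o(1)$, and $\|U_N\psi-\xi\|\le\eta+o(1)$, uniformly. Hence the Hausdorff distance between $U_N\cB$ and $\cB_N$ tends to zero.

The set $\cB$ is compact, and so is the Lipschitz unit ball modulo constants. There are therefore numbers $\eta_N\to0$, larger than this Hausdorff distance and the one in (iii), such that
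\[
\|\kappa_N(F)U_N\psi-U_NF\psi\|\le\eta_N\Lip F\,|\psi|_D,\qquad
\|(1-U_N^*U_N)\psi\|\le\eta_N|\psi|_D .
\]
Take $\mathfrak A=C(M)\oplus\cA_N$, $\mathfrak B=\C^2$ and the correspondence $\cH\oplus\cH_N$, with
\begin{align*}
L(F,b)&=\max\{\Lip F,\ L_N(b),\ \|\kappa_N(F)-b\|/\eta_N\},\\
L'(z_1,z_2)&=|z_1-z_2|/5\eta_N,\\
|(\psi,\xi)|&=\max\{|\psi|_D,\ |\xi|_{D_N},\ \|U_N\psi-\xi\|/2\eta_N\}.
\end{align*}
The seminorm $L$ is Leibniz because $\kappa_N$ is a homomorphism. The compactness conditions are inherited from the summands, and the two Hausdorff estimates say that the quotients are the required ones. The inequalities \eqref{eq:leibniz} follow from
\begin{align*}
\|U_NF\psi-b\xi\|&\le2\eta_N\bigl(L(F,b)+\|b\|\bigr)|(\psi,\xi)|,\\
|\langle\psi,\psi'\rangle-\langle\xi,\xi'\rangle|&\le5\eta_N|(\psi,\xi)|\,|(\psi',\xi')|.
\end{align*}

A state $\varphi$ of $\cA_N$ is within $\eta_N$ of $\varphi\circ\kappa_N$. For any $\eta>0$, every state of $C(M)$ is within $\eta$ of the convex hull of a fixed finite set of vector states $\psi$. By (ii), each of these is approached by the states of $\cA_N$ defined by $U_N\psi$. The two characters of $\mathfrak B$ are $5\eta_N$ apart. So the extent tends to zero.

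Finally, pair $\psi\in\cB$ with $\xi\in\cB_N$ when $\|U_N\psi-\xi\|\le\eta_N$. The left side of \eqref{eq:sep} is then at most
\[
3\eta_N+\sup_{\psi'\in\cB}\|(e^{itD}-U_N^*e^{itD_N}U_N)\psi'\|.
\]
Applying (i) to $e^{itx}g(x)$ shows that this tends to zero, uniformly for bounded $t$.
\end{proof}

\section{The fuzzy torus in even dimensions}\label{sec:torus}

The rotating frame of \cite{BG} can be read as a shift of momentum that depends on the spin. In this form it works for any finite list of lattice vectors.

Let $n=2l$, write $q^x=e^{2\pi ix/N}$ with $N\ge2$, and let $[x]_q=\sin(\pi x/N)/\sin(\pi/N)$. Let $C,S$ be the clock and shift matrices of size $N$, with $CS=qSC$. For $k\in\Z^n$ define
\[
\e^k=\bigotimes_{i=1}^lq^{-k_ik_{l+i}/2}C^{k_i}S^{k_{l+i}},\qquad
k\wedge k'=\sum_{i=1}^l(k_ik'_{l+i}-k_{l+i}k'_i).
\]
Then $\e^k\e^{k'}=q^{k\wedge k'/2}\e^{k+k'}$ and $(\e^k)^*=\e^{-k}$. Up to sign $\e^k$ depends only on $k$ modulo $N$, and these matrices give an orthogonal basis of $M_{N^l}(\C)$.

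Fix vectors $v_1,\dots,v_r\in\Z^n$ and weights $w_1,\dots,w_r>0$. Let $V=\C^{2^r}$ carry anti-Hermitian gamma matrices $\gamma^1,\dots,\gamma^{2r}$, with the usual chirality operator and the real structure $J_V$ that commutes with them. Put
\[
s_\alpha=i\gamma^{2\alpha-1}\gamma^{2\alpha},\quad
\tau_\alpha=i\gamma^{2\alpha},\quad
\tau_\alpha^+=\tfrac12(1+s_\alpha)\tau_\alpha,\quad
h=\tfrac12\sum_\alpha s_\alpha v_\alpha .
\]
The $s_\alpha$ are commuting involutions, and $\tau^+_\alpha$ raises $s_\alpha$ from $-1$ to $1$ without changing the others.

\begin{definition}
With $\lambda_\alpha=q^{-v_\alpha\wedge h/2}$, the Dirac operator on $V\otimes M_{N^l}(\C)$ is $D=\sum_\alpha w_\alpha(d_\alpha+d_\alpha^*)$, where
\[
d_\alpha(\zeta\otimes b)=\frac{\tau_\alpha^+\lambda_\alpha\zeta\otimes\e^{v_\alpha}b-\tau_\alpha^+\lambda_\alpha^{-1}\zeta\otimes b\,\e^{v_\alpha}}{q^{1/2}-q^{-1/2}} .
\]
\end{definition}

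For a flat metric $g$ on $\R^n/2\pi\Z^n$ and a spin structure $\sigma\in\Z_2^n$, the commutative Dirac eigenvalues are $\pm|k|_g$, where $2k\equiv\sigma$ modulo $2$, each with multiplicity $2^{l-1}$ \cite{Friedrich}.

\begin{theorem}\label{thm:flat}
The operator $D$ defines a fuzzy space of KO-dimension $2r$. Its eigenvalues, each with multiplicity $2^{r-1}$, are
\begin{equation}\label{eq:flat}
\pm\Bigl(\sum_\alpha w_\alpha^2\,[v_\alpha\wedge k]_q^2\Bigr)^{1/2},\qquad
k\in\Bigl(\tfrac12\sum_\alpha v_\alpha+\Z^n\Bigr)\Big/N\Z^n .
\end{equation}
For every $g$ and $\sigma$ there are vectors and weights, independent of $N$, for which this spectrum converges with multiplicities to that of $2^{r-l}$ copies of the commutative Dirac operator.
\end{theorem}

\begin{proof}
The first-order condition holds because $D$ is a sum of left and right multiplications, and $D$ is odd because $\tau_\alpha^+$ is. For a joint eigenvector $\zeta$ of the $s_\alpha$, put $\iota_k\zeta=\zeta\otimes\e^{k+h}$, with $h$ evaluated on $\zeta$. As $k$ runs over the set in \eqref{eq:flat}, the spaces $\iota_kV$ form an orthogonal decomposition of the Hilbert space.

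Left and right multiplication of $\e^{k+h}$ by $\e^{v_\alpha}$ give the phases $q^{\pm v_\alpha\wedge(k+h)/2}$. The factors $\lambda_\alpha^{\pm1}$ cancel the dependence on $h$, and $\tau_\alpha^+$ increases $h$ by $v_\alpha$. So $d_\alpha\iota_k=[v_\alpha\wedge k]_q\,\iota_k\tau_\alpha^+$ and
\[
D\iota_k=\iota_k\sum_\alpha w_\alpha[v_\alpha\wedge k]_q\,\tau_\alpha .
\]
The $\tau_\alpha$ are anticommuting traceless involutions, which gives \eqref{eq:flat}. Since $J_V$ anticommutes with $s_\alpha$ and $\tau_\alpha$, one has $\cJ\iota_k=\iota_{-k}J_V$, and hence $\cJ D=D\cJ$.

A positive definite form is a convex combination of nearby rational ones. Completing squares then writes it as a positive combination of squares of integer linear forms, each of which is $v\wedge k$ for some $v\in\Z^n$. Thus $|k|_g^2=\sum w_\alpha^2(v_\alpha\wedge k)^2$ for a suitable list. By first subtracting a small multiple of $\sum k_i^2$, the list can be made to contain the standard basis. Repeating a basis vector, with both weights divided by $\sqrt2$, preserves the form and changes $\sum v_\alpha$ by that vector. So one can arrange $\sum v_\alpha\equiv\sigma$ modulo $2$.

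For fixed $k$, \eqref{eq:flat} tends to $\pm|k|_g$. Choose representatives with $|k_i|\le N/2$. Then $|[k_i]_q|\ge2|k_i|/\pi$, so the terms from the basis vectors bound the modulus of \eqref{eq:flat} below by a fixed multiple of $|k|$. A bounded interval therefore receives only boundedly many modes.
\end{proof}

\begin{example}
Take $n=r=2$, $v_1=(a,b)$, $v_2=(c,d)$ and $w_1=w_2=1/|[ad-bc]_q|$. Then \eqref{eq:flat} is the spectrum found in \cite{BG} for an integral metric with its canonical spin structure.
\end{example}

\section{The Dirac operator on a lattice}\label{sec:lattice}

From now on $M$ is a closed connected Riemannian spin manifold of dimension $n\ge1$. It has spinor bundle $\cS$, Dirac operator $D_M$, a real structure $j$ of KO-dimension $n$ and, for even $n$, a chirality operator $\gamma$. This section approximates the Dirac operator by a nearest-neighbour operator on a thin piece of cubic lattice.

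\subsection{Spinors}
A Wilson term needs a matrix $\beta$ that anticommutes with the Dirac operator. There are two cases, in which $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\mathsf c$ is complex conjugation.
\begin{itemize}
\item[(A)] For even $n$, take $E=\cS$, $D=D_M$ and $\beta=\gamma$, with no chirality operator. Let $J=j$ if $4$ divides $n$ and $J=j\gamma$ otherwise. The KO-dimension is $n-1$.
\item[(B)] For any $n$, take $E=\cS\otimes\C^2$, $D=D_M\otimes\sigma_1$, $\beta=1\otimes\sigma_2$ and $\Gamma=1\otimes\sigma_3$. Let
\[
J=j\gamma\otimes\sigma_3\mathsf c,\qquad j\otimes\sigma_3\mathsf c,\qquad j\otimes\sigma_1\mathsf c
\]
for $n\equiv0$, $n\equiv1$ and $n\equiv2,3$ modulo $4$, respectively. The KO-dimension is $2\lfloor n/2\rfloor$.
\end{itemize}
In both cases the table of signs gives
\begin{equation}\label{eq:signs}
\beta D=-D\beta,\qquad JD=\epsilon'DJ,\qquad J\beta=\epsilon'\beta J,
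\end{equation}
and $\Gamma$ anticommutes with $D$ and $\beta$. Statements about $\Gamma$ are to be ignored in case (A). Write $[D,F]=c(\nabla F)$, where $c(v)$ is anti-Hermitian and $c(v)^2=-|v|^2$.

Cover $M$ by $n+1$ open sets, each a disjoint union of contractible pieces, and choose a spin frame on each. In these frames $\beta,J,\Gamma$ are constant maps of a model fibre $E_0$. Choose smooth real functions $\chi_\alpha$ subordinate to the cover with $\sum\chi_\alpha^2=1$. If $\psi_\alpha$ is the expression of $\psi$ in the $\alpha$-th frame, then $\psi\mapsto\sum\chi_\alpha\psi_\alpha\otimes e_\alpha\otimes e_1$ embeds $E$ isometrically in the trivial bundle with fibre
\[
V_0=E_0\otimes\C^{n+1}\otimes\C^2 .
\]
Extend $\beta$ and $\Gamma$ to $V_0$ by the identity, and $J$ by complex conjugation. The orthogonal projection $P$ onto $E$ commutes with all three. The last factor provides a second odd involution, $\mu=\beta\otimes1\otimes\sigma_2$, with $J\mu=-\epsilon'\mu J$.

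By Nash's theorem \cite{Nash}, $M$ embeds isometrically in $\R^d$ for some $d>n$ depending only on $n$. Let $e_i^\top$ be the tangential part of the $i$-th basis vector, $\nabla_i$ the derivative along it, and $A_i=c(e_i^\top)P$. Then $\sum v_iA_i=c(v^\top)P$, which vanishes if $v$ is normal. On $V_0$-valued functions,
\begin{equation}\label{eq:DP}
DP=\sum_i\Bigl(A_i\nabla_i+\tfrac12(\nabla_iA_i)\Bigr)+B
\end{equation}
for a smooth matrix function $B$. The vector with components $\operatorname{div}e_i^\top$ is the mean curvature vector, which is normal. So the sum in \eqref{eq:DP} is symmetric and $B$ is Hermitian. The matrices $A_i$ and $B$ have the same relations with $\beta,J,\Gamma$ as $D$ does.

\subsection{The lattice}
Let $a>0$ be small and put
\[
R=a^{-1/(16(d+1))},\qquad\delta=Ra,\qquad m=a^{-1/2},\qquad\eta=R^{-1/4}.
\]
Constants $C$ are independent of $a$. Define
\[
X=\{x\in2a\Z^d:\dist(x,M)\le\delta\}.
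\]
A \emph{cell} is a cube of the lattice $2a\Z^d$, of any dimension, with all its vertices in $X$. Let $Y\subset a\Z^d$ be the set of centres of cells. Two points of $Y$ are neighbours, $u\sim u'$, if they are a distance $a$ apart. Let $Q_u$ be the $d$-cube of side $a$ centred at $u$, and $\Omega=\bigcup_{u\in Y}Q_u$. Then $\Omega$ lies between the tubular neighbourhoods of $M$ with radii $\delta\pm Ca$. Write $\pi$ for the nearest-point projection onto $M$.

\begin{lemma}\label{lem:paths}
The graph $Y$ is connected. For each $C_1$ there is a $C_2$ such that points of $Y$ at distance at most $C_1\delta$ are joined by a path of at most $C_2R$ steps. Between points of $X$ the paths can be taken along edges of cells.
\end{lemma}

\begin{proof}
The centre of a cell is joined to a vertex $x$ in at most $d$ steps. Put $p=\pi(x)$, and move each coordinate towards $p_i$ in steps of $2a$ until it is within $a$ of $p_i$. This decreases the distance to $p$, so stays in $X$, and takes $O(R)$ steps. Two points within $O(a)$ of $M$ are joined by a lattice path that follows a minimising geodesic at distance $O(a)$. In the stated case the geodesic has length $O(\delta)$.
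\end{proof}

Let $\cH_Y$ be the space of functions $Y\to V_0$, regarded as step functions on $\Omega$. Functions on $\Omega$ are given the norm $(\nu^{-1}\int_\Omega|\cdot|^2)^{1/2}$, where $\nu$ is the volume of a ball of radius $\delta$ in $\R^{d-n}$. For a function $\psi$ on $M$ write $\hat\psi=\psi\circ\pi$, and let $I\psi\in\cH_Y$ be the average of $\hat\psi$ over each $Q_u$. Integration over the normal discs and the Poincar\'e inequality on each cube give
\begin{equation}\label{eq:I}
\|\hat\psi\|=(1+O(R^{-1}))\|\psi\|,\qquad\|I\psi-\hat\psi\|\le Ca\|\psi\|_1 .
\end{equation}
Here $\|\cdot\|_k$ is the norm of the Sobolev space $H^k$ on $M$.

\subsection{The lattice operator}
Choose a smooth function $\rho$ of the distance to $M$, with values in $[0,1]$, equal to $1$ up to distance $\delta(1-2R^{-1/2})$ and to $0$ beyond $\delta(1-R^{-1/2})$. It can be chosen with $|\nabla\rho|\le CR^{-1/2}/a$. Let $\Phi_i^\pm(u)$ be the average of $\rho\hat A_i$ over the face of $Q_u$ in the direction $\pm e_i$. This vanishes if $u\pm ae_i\notin Y$.

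\begin{definition}
The lattice Dirac operator on $\cH_Y$ is $T=K+\beta W$, where
\begin{align*}
(K\xi)(u)&=\frac1{2a}\sum_i\bigl(\Phi_i^+(u)\xi(u+ae_i)-\Phi_i^-(u)\xi(u-ae_i)\bigr)+B\xi(u),\\
W&=m(\Delta+1-P),\qquad(\Delta\xi)(u)=\sum_{u'\sim u}(\xi(u)-\xi(u')),
\end{align*}
and $B$ and $P$ are evaluated at $\pi(u)$.
\end{definition}

The operator $T$ is Hermitian. Its matrix blocks $T_{uu'}$ anticommute with $\Gamma$ and obey $JT_{uu'}=\epsilon'T_{uu'}J$. Since $\beta$ anticommutes with $K$,
\begin{equation}\label{eq:wilson}
0\le\langle\xi,W\xi\rangle=\mathrm{Re}\langle\beta\xi,T\xi\rangle\le\|\xi\|\,\|T\xi\| .
\end{equation}
The Wilson coefficient has $m\to\infty$, to remove unwanted modes, but $ma\to0$, so that it will not affect the metric.

\begin{lemma}\label{lem:consistent}
For sections $\psi$ of $E$, $\ \|TI\psi-ID\psi\|\le C(\eta\|\psi\|_1+a\|\psi\|_2)$.
\end{lemma}

\begin{proof}
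Put $\xi=I\psi$ and write $(K-B)\xi(u)$ as
\[
\frac12\sum_{i,\pm}\Phi_i^\pm(u)\frac{\xi(u\pm ae_i)-\xi(u)}{\pm a}
+\frac1{2a}\sum_i(\Phi_i^+(u)-\Phi_i^-(u))\,\xi(u).
\]
On $Q_u$ one has $\Phi_i^\pm(u)=\rho\hat A_i+O(R^{-1/2})$. Each difference quotient that occurs is a weighted average of $\partial_i\hat\psi$ over two adjacent cubes. By the Poincar\'e inequality it differs from $\partial_i\hat\psi$ by $O(a\|\psi\|_2)$ in norm. The derivative of $\pi$ is the tangential projection up to $O(\delta)$, so $\partial_i\hat\psi$ differs from $(\nabla_i\psi)\circ\pi$ by $O(\delta\|\psi\|_1)$.

By the divergence theorem, the coefficient of $\xi(u)$ in the last sum is the average over $Q_u$ of $\frac12\sum\partial_i(\rho\hat A_i)$. The gradient of $\rho$ is normal, so $\sum\hat A_i\partial_i\rho=0$ exactly. The coefficient is therefore $\frac12\rho\sum(\nabla_iA_i)\circ\pi+O(R^{-1/2})$ on $Q_u$. Comparing with \eqref{eq:DP},
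\[
(K-B)\xi=\rho\cdot((D-B)\psi)\circ\pi+O(R^{-1/2}\|\psi\|_1+a\|\psi\|_2).
\]
The function $\rho$ differs from $1$ on a fraction $O(R^{-1/2})$ of each normal disc, so removing it costs $O(\eta\|\psi\|_1)$. By \eqref{eq:I} this proves the estimate with $K$ in place of $T$.

Finally, $\Delta\xi$ and $(1-P)\xi$ both have norm $O(a\|\psi\|_1)$, the second because $P\psi=\psi$. So $\|W\xi\|\le Ca^{1/2}\|\psi\|_1$.
\end{proof}

Let $\Pi$ be the spectral projection of $D$ for $[-a^{-7/8},a^{-7/8}]$. The next lemma shows that $T$ has no spurious modes of low energy.

\begin{lemma}\label{lem:stable}
If $\|\xi\|\le1$ and $\|T\xi\|\le1$, then $\xi$ is within $C\eta$ of the range of $I\Pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:wilson}, $\langle\xi,\Delta\xi\rangle$ and $\|(1-P)\xi\|^2$ are at most $a^{1/2}$. Choose a maximal $\delta$-separated set $\{p_\alpha\}$ in $M$, and a partition of unity $\phi_\alpha$ supported in the balls of radius $2\delta$ about these points, with $|\nabla\phi_\alpha|\le C/\delta$. Let $u_\alpha\in Y$ be nearest to $p_\alpha$ and put $\psi_0=\sum\phi_\alpha\xi(u_\alpha)$.

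Let $\varepsilon_\alpha$ be the sum of $|\xi(u)-\xi(u')|^2$ over neighbours within $C\delta$ of $p_\alpha$, for a sufficiently large $C$. These balls have bounded overlap, so $\nu^{-1}a^d\sum\varepsilon_\alpha\le Ca^{1/2}$. Lemma \ref{lem:paths} and the Cauchy--Schwarz inequality give
\[
|\xi(u)-\xi(u_\alpha)|^2\le CR\,\varepsilon_\alpha\qquad\text{for }|u-p_\alpha|\le10\delta .
\]
There are $O(R^d)$ such points $u$, and $\delta^n\le C\nu^{-1}a^dR^d$. Using $\sum\phi_\alpha=1$ and $\sum\nabla\phi_\alpha=0$,
\[
\|\xi-\hat\psi_0\|^2+\delta^2\|\nabla\psi_0\|^2\le CR^{d+1}a^{1/2}=Ca^{7/16}.
\]
It follows from \eqref{eq:I} that $\|(1-P)\psi_0\|\le Ca^{7/32}$ and $\|\psi_0\|_1\le Ca^{-25/32}$. So $\psi=\Pi P\psi_0$ satisfies
\[
\|P\psi_0-\psi\|\le a^{7/8}\|DP\psi_0\|\le Ca^{3/32}.
\]
Since $I\psi$ is the step function nearest to $\hat\psi$, one has $\|\xi-I\psi\|\le\|\xi-\hat\psi\|\le Ca^{3/32}\le C\eta$.
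\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $U$ be the partial isometry in the polar decomposition of $I\Pi$. Then $U^*U=\Pi$, $\|U-I\Pi\|\le C\eta$ and
\[
\|(T-i)^{-1}-U(D-i)^{-1}U^*\|\le C\eta .
\]
\end{lemma}

\begin{proof}
On the range of $\Pi$, ellipticity gives $\|\psi\|_1\le Ca^{-7/8}\|\psi\|$. So by \eqref{eq:I}, $I$ is isometric there up to a factor $1+O(\eta)$. This gives the first two statements.

For $\psi$ in this range, $\psi'=(D-i)^{-1}\psi$ has $\|\psi'\|_1\le C\|\psi\|$ and $\|\psi'\|_2\le Ca^{-7/8}\|\psi\|$. By Lemma \ref{lem:consistent}, $(T-i)I\psi'=I\psi+O(\eta\|\psi\|)$, and hence
\[
(T-i)^{-1}U=U(D-i)^{-1}+O(\eta).
\]
By Lemma \ref{lem:stable}, $(1-UU^*)(T+i)^{-1}=O(\eta)$. Multiply the first estimate on the right by $U^*$ and add the adjoint of the second.
\end{proof}

\section{Dirac operator on the fuzzy space}\label{sec:fuzzy}

The lattice operator is now realised as the low-energy part of a fuzzy space.

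\subsection{The construction}
Let $N=|X|$ and index the matrix units $e_{xy}$ of $M_N(\C)$ by $x,y\in X$. Put
\[
\Sigma=\{-1,0,1\}^d,\qquad V=V_0\otimes\C^\Sigma,\qquad J_V(v\otimes|s\rangle)=Jv\otimes|{-s}\rangle,
\]
with $\Gamma$ acting on $V_0$. Then $V\otimes\C^N$ is a sum of copies of $V_0$ labelled by $(s,x)\in\Sigma\times X$. Call $(s,x)$ \emph{admissible} if $u=x-as$ lies in $Y$. In that case $x$ and $x-2as$ are opposite vertices of the cell with centre $u$. Choose a linear function $\ell\colon\R^d\to\R$ that takes no integer value on $a\Z^d\setminus\{0\}$.

\begin{definition}\label{def:main}
The operator $\Theta_0$ on $V\otimes\C^N$ has non-zero blocks only between admissible labels. Its diagonal block at $(s,x)$ is $\frac12T_{uu}$. Its block in row $(s,x)$ and column $(s\pm e_i,x\pm2ae_i)$ is $2^{-1/2}T_{u,u\pm ae_i}$, and all other blocks vanish. The operator $G$ is diagonal, with block
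\[
\ell(u)\,\mu+1_{u\notin Y}\,\beta
\]
at every label $(s,x)$. The Dirac operator $D_N$ on $\cH_N=V\otimes M_N(\C)$ is given by \eqref{eq:theta} with $\Theta=\Theta_0+\Lambda G$.
\end{definition}

Since $\Theta$ is Hermitian and odd, this is a fuzzy space with the KO-dimension stated in (A) or (B). The number $\Lambda$ depends on $a$. It is taken large enough for Lemma \ref{lem:sector} to hold, and so that
\begin{equation}\label{eq:Lambda}
\Lambda|\ell(x)-\ell(x')|\ge2\|\Theta_0\|+N/a\qquad\text{for distinct }x,x'\in X.
\end{equation}

The copies of $V_0$ in $\cH_N$ are labelled by $(s,x,y)$. Write $u=x-as$ and $\tilde u=y+as$, and let $Z$ be the set of labels with $u=\tilde u\in Y$. These are the directed diagonals of the cells. They can be written $(u,s)$, with $u\in Y$ and $s_i\ne0$ exactly when $u_i/a$ is odd. Let $|s|$ be the number of non-zero $s_i$. The formula
\[
(\iota\xi)(u,s)=(a^d/\nu)^{1/2}\,2^{-|s|/2}\xi(u)
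\]
defines an isometry $\iota\colon\cH_Y\to\cH_N$, supported on $Z$, that intertwines the real structures and the chirality operators.

\begin{lemma}\label{lem:sector}
One has $D_N\iota=\iota T$. For large $\Lambda$, $\|D_N\zeta\|\ge m\|\zeta\|$ for all $\zeta$ orthogonal to the range of $\iota$.
\end{lemma}

\begin{proof}
The term $\Theta_0$ moves $x$ and the term $\epsilon'\cJ\Theta_0\cJ^{-1}$ moves $y$. Both preserve $u-\tilde u$, and both preserve the subspace supported on $Z$. The remaining part of $D_N$ is $\Lambda$ times
\[
\ell(u-\tilde u)\,\mu+(1_{u\notin Y}+1_{\tilde u\notin Y})\,\beta .
\]
This vanishes on $Z$. At every other label it is invertible, by the choice of $\ell$ and because $\beta$ and $\mu$ are commuting involutions. So the bound holds off $Z$ once $\Lambda$ is large.

On $Z$, call $(u,s)$ and $(u',s')$ \emph{linked in direction $i$} if $u'-u=\pm ae_i$ and $s'-s=\pm e_i$, with independent signs. If the signs agree then $x$ moves, and otherwise $y$ moves. So the restriction of $D_N$ has diagonal blocks $T_{uu}$ and the block $2^{-1/2}T_{uu'}$ on each link. Denote this way of lifting a nearest-neighbour operator by a tilde.

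If $s_i=0$, a neighbour $u'$ of $u$ in direction $i$ has two labels linked to $(u,s)$, each with $|s'|=|s|+1$. If $s_i\ne0$ it has one, with $|s'|=|s|-1$. In both cases the powers of $2$ give $\widetilde T\iota=\iota T$.

The operator $\widetilde T$ commutes with the reflections $s_i\mapsto-s_i$, and the range of $\iota$ is the space fixed by all of them. Let $\Delta_i$ be the part of $\Delta$ in direction $i$. Then
\[
\langle\zeta,\widetilde\Delta_i\zeta\rangle=\sum|2^{-1/2}\zeta(u,s)-\zeta(u',s')|^2\ge0,
\]
summed over the links in direction $i$, with $s_i=0$ and $s'_i\ne0$. If $\zeta$ is odd under the $i$-th reflection, it vanishes where $s_i=0$. Each label with $s'_i\ne0$ lies on two of these links, since the faces of a cell are cells. So the sum equals $2\|\zeta\|^2$. The argument of \eqref{eq:wilson} now gives $\|\widetilde T\zeta\|\ge2m\|\zeta\|$ on each of the other joint eigenspaces of the reflections.
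\end{proof}

\subsection{The metric}
Functions on $X$ are identified with diagonal matrices, and $\kappa_N(F)$ is the restriction of $F\circ\pi$ to $X$. Recall that $L_N(b)=\|[\Theta,b]\|$.

\begin{lemma}\label{lem:diag}
If $f$ is the diagonal part of $b=b^*$, then $L_N(f)\le L_N(b)$ and $\|b-f\|\le aL_N(b)$.
\end{lemma}

\begin{proof}
The operator $\Theta$ preserves $x-2as$. The block-diagonal part of $[\Theta,b]$ with respect to this quantity is $[\Theta,f]$, which gives the first inequality. The block of $[\Theta,b]$ between $(0,x)$ and $(0,x')$ is
\[
\bigl(\Lambda\ell(x-x')\mu+\tfrac12T_{xx}-\tfrac12T_{x'x'}\bigr)b_{xx'} .
\]
By \eqref{eq:Lambda}, $|b_{xx'}|\le aL_N(b)/N$ for $x\ne x'$.
\end{proof}

\begin{lemma}\label{lem:upper}
For smooth real $F$, $\ \limsup_{a\to0}L_N(\kappa_N(F))\le\Lip F$.
\end{lemma}

\begin{proof}
The commutator is $[\Theta_0,\kappa_N(F)]$. It is a direct sum over $y=x-2as$, each summand acting in a subspace of $V$. Its blocks are
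\[
2^{-1/2}\Bigl(\pm\frac{\Phi_i^\pm(u)}{2a}-m\beta\Bigr)\bigl(\hat F(x\pm2ae_i)-\hat F(x)\bigr)
=2^{-1/2}(\rho\hat A_i\partial_i\hat F)(y)+o(1),
\]
uniformly in $y$. So up to $o(1)$ the summand is a compression of
\[
\sum_i(\rho\hat A_i\partial_i\hat F)(y)\otimes t_i,\qquad
t_i=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},
\]
where $t_i$ acts on the $i$-th factor of $\C^\Sigma=(\C^3)^{\otimes d}$. The $t_i$ commute and have eigenvalues $0,\pm1$. On a joint eigenspace the operator is $\rho(y)c(v^\top)P$ for a vector $v$ with $|v_i|\le|\partial_i\hat F(y)|$. Its norm is at most $|\nabla\hat F(y)|\le(1+C\delta)\Lip F$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $f$ is real and diagonal with $L_N(f)\le1$, then
\[
|f(x)-f(x')|\le C\bigl(\dist_M(\pi x,\pi x')+R/m\bigr)\qquad\text{for all }x,x'\in X.
\]
\end{lemma}

\begin{proof}
Consider an edge of a cell in direction $i$, with one end $u$ and midpoint $u'$. A single block of $[\Theta,f]$ shows that $f$ changes along this edge by at most $\sqrt2/\|T_{uu'}\|$. The Hermitian part of $T_{uu'}$ is $-m\beta$ and the anti-Hermitian part is $\pm\Phi_i^\pm(u)/2a$. So the change is always at most $\sqrt2/m$. If the edge is within $O(a)$ of $p\in M$, then $\|\Phi_i^\pm(u)\|\ge|e_i^\top(p)|-Ca$, and so
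\[
\|T_{uu'}\|\ge\tfrac12\bigl(m-C+|e_i^\top(p)|/2a\bigr)\ge|e_i^\top(p)|/4a .
\]

Let $p(\tau)$ be a minimising geodesic from $\pi x$ to $\pi x'$ with unit speed. For $z\in[0,2a)^d$, round each coordinate of $p(\tau)+z$ down to $2a\Z$. For almost every $z$ this gives a finite path along edges, within $O(a)$ of the geodesic. By the one-dimensional area formula, the number of steps in direction $i$, averaged over $z$, has density $|\dot p_i(\tau)|/2a$ in $\tau$. Such a step changes $f$ by at most $4\sqrt2\,a/|e_i^\top|$, and $|\dot p_i|\le|e_i^\top|$. So for some $z$ the total change is at most $2\sqrt2\,d$ times the length of the geodesic. By Lemma \ref{lem:paths} the ends of the path are joined to $x$ and $x'$ by $O(R)$ edges, which contribute $O(R/m)$.
\end{proof}

\subsection{Convergence}
Let $a\to0$ through a sequence along which $N$ strictly increases, and put $U_N=\iota U$.

\begin{theorem}\label{thm:main}
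Let $M$ be a closed connected Riemannian spin manifold of dimension $n$, and let $(E,D)$ be as in case (A) or (B). The fuzzy spaces of Definition \ref{def:main} are metric, and their spinor space depends only on $n$ and the case. They converge to $(C(M),L^2(E),D)$ in the spectral propinquity. Moreover, conditions (i)--(iii) of Lemma \ref{lem:criterion} hold, $U_N$ intertwines the real structures and (in case (B)) the chirality operators, and
\[
\|(D_N-i)^{-1}-U_N(D-i)^{-1}U_N^*\|\le CN^{-\theta}
\]
for some $\theta>0$ depending only on $n$.
\end{theorem}

\begin{proof}
If $L_N(b)=0$, then $b$ is diagonal by Lemma \ref{lem:diag} and constant along edges by the proof of Lemma \ref{lem:lower}. So it is a scalar, and the triple is metric. The map $U_N$ intertwines the real structures and chirality operators because $\iota$, $I$ and $\Pi$ do.

By Lemmas \ref{lem:resolvent} and \ref{lem:sector}, the difference of resolvents has norm $O(\eta+1/m)$. Since $N\le Ca^{-d}$, this gives the stated rate and (i). At a label $(u,s)$ in $Z$, $\kappa_N(F)$ multiplies by $\hat F(u+as)$, which is uniformly close to $\hat F$ on $Q_u$. Together with \eqref{eq:I} and Lemma \ref{lem:resolvent}, this gives (ii).

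Modulo constants, the functions with $\Lip F\le1$ are approximated to any accuracy by a finite set of smooth functions with $\Lip F\le1$. Lemma \ref{lem:upper} and a rescaling then give one half of (iii).

For the other half, take any self-adjoint $b_N$ with $L_N(b_N)\le1$, and let $f_N$ be the diagonal parts. By Lemmas \ref{lem:diag} and \ref{lem:lower}, with $C$ the constant in the latter, the $C$-Lipschitz functions
\[
F_N(p)=\min_{x\in X}\bigl(f_N(x)+C\dist_M(p,\pi x)\bigr)
\]
satisfy $\|b_N-\kappa_N(F_N)\|\to0$. After subtracting constants, every subsequence has a further subsequence along which $\|b_N-\kappa_N(F)\|\to0$ for a Lipschitz function $F$. It remains to show that $\Lip F\le1$.

For a smooth section $\psi$, put $\psi_N=\iota I\psi$. Then $\|D_N\psi_N-U_ND\psi\|\to0$ by Lemmas \ref{lem:consistent} and \ref{lem:sector}, and $\|b_N\psi_N-U_NF\psi\|\to0$ by (ii). So for smooth $\psi$ and $\psi'$,
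\[
\langle\psi'_N,[D_N,b_N]\psi_N\rangle\to\langle D\psi',F\psi\rangle-\langle F\psi',D\psi\rangle=\langle\psi',c(\nabla F)\psi\rangle .
\]
The limit has modulus at most $\|\psi'\|\|\psi\|$, so $|\nabla F|\le1$ almost everywhere. This proves (iii), and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

One can add further copies of $E_0$ to $V$, with $\Theta=m\beta$ on them, without affecting the theorem. In this way $\dim V$ can be made a large power of two. Then $V$, with its real structure and chirality operator, is isomorphic to the spinor space of an irreducible Clifford module. So the whole sequence can be taken to consist of fuzzy spaces of one type $(p,q)$, in the terminology of \cite{Barrett}.

\begin{example}
Theorem \ref{thm:main} applies to the two-dimensional torus with any Riemannian metric, flat or curved, and any of its four spin structures. Case (B) has KO-dimension $2$ and two copies of the spinors in the limit, as many as in \cite{BG}. Case (A) has one copy.
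\end{example}

\section{Spinor doubling}\label{sec:doubling}

The doubling in case (B) is forced by index theory. This is proved for a weak notion of limit, in which the functions need only be represented approximately.

\begin{definition}
A sequence of finite-dimensional spectral triples is a \emph{weak approximation} of $(C(M),\cH,D)$ if $D_N$ converges to $D$ in the norm resolvent sense, and there are unital $*$-preserving linear maps $\kappa_N\colon C^\infty(M)\to\cA_N$ such that for all $F,F'$
\begin{gather*}
\sup_N\bigl(\|\kappa_N(F)\|+\|[D_N,\kappa_N(F)]\|\bigr)<\infty,\qquad
\|\kappa_N(FF')-\kappa_N(F)\kappa_N(F')\|\to0,\\
\kappa_N(F)U_N-U_NF\to0\quad\text{strongly}.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:weak}
Finite-dimensional metric triples that converge to the Dirac triple of $M$ in the spectral propinquity form a weak approximation.
\end{lemma}

\begin{proof}
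Take tunnels satisfying the definition with $\varepsilon=\varepsilon_N\to0$, and write $\omega_\infty,\omega_N$ for the two images of a vector in the $N$-th tunnel. The two characters of $\mathfrak B$ are within $\varepsilon_N$ of each other, so \eqref{eq:leibniz} gives
\begin{equation}\label{eq:gram}
|\langle\omega_\infty,\omega'_\infty\rangle-\langle\omega_N,\omega'_N\rangle|\le4\varepsilon_N|\omega||\omega'| .
\end{equation}
Let $\psi_k$ be an orthonormal eigenbasis of $D$. In each tunnel, lift $\psi_k$ to a vector $\omega^k$ with $|\omega^k|\le2|\psi_k|_D$. By \eqref{eq:gram} the vectors $\omega^k_N$ are asymptotically orthonormal. Orthonormalising a slowly increasing number of them gives partial isometries with $U_N^*U_N\to1$ strongly and $\|U_N\psi_k-\omega_N^k\|\to0$.

Apply \eqref{eq:gram} to $\omega-\sum_{k\le k_0}\langle\psi_k,\omega_\infty\rangle\omega^k$, and let $N\to\infty$ and then $k_0\to\infty$. Since $\cB$ is compact, the result is
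\begin{equation}\label{eq:close}
\sup_{|\omega|\le1}\|\omega_N-U_N\omega_\infty\|\to0 .
\end{equation}
In particular, $\cB_N$ lies within $o(1)$ of $U_N(2\cB)$.

Fix $\psi\in\cB$ and let $\xi_N\in\cB_N$ be paired with it as in \eqref{eq:sep}. The case $t=0$ and \eqref{eq:close} show that $U_N^*\xi_N\to\psi$ weakly, and hence $\|\xi_N-U_N\psi\|\to0$ by compactness. For general $t\ge0$ it follows that $U_N^*e^{itD_N}U_N\to e^{itD}$ weakly. Integrating against $e^{-t}$ gives $U_N^*(D_N\pm i)^{-1}U_N\to(D\pm i)^{-1}$ weakly. The resolvents map the unit ball into $2\cB_N$. So, uniformly for large $N$, they are approximated in norm by their compressions to $U_N\operatorname{span}(\psi_1,\dots,\psi_{k_0})$, with $k_0$ large. This improves the weak convergence to norm resolvent convergence.

Choose a basis of the real vector space of smooth real functions, containing $1$. Lift $1$ to $1$ and each other basis element $F$ to a self-adjoint $w\in\mathfrak A$ with $L(w)\le2\Lip F$. Put $\kappa_N(F)=w_N$ and extend linearly. The bound on the extent gives
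\[
\|w\|\le\|w_\infty\|+\varepsilon_NL(w)
\]
for every self-adjoint $w$. This gives boundedness. Applied to the real and imaginary parts of the defect in multiplicativity, whose seminorms are bounded by the Leibniz inequality, it shows that the defect tends to zero. The strong convergence follows by applying \eqref{eq:close} to $\omega^k$ and $w\omega^k$, using \eqref{eq:leibniz}.
\end{proof}

\begin{theorem}\label{thm:doubling}
Consider the undoubled triple $(C(M),L^2(\cS),D_M)$.
\begin{enumerate}
\item[(a)] If $n$ is odd, it has no weak approximation. So it is not a limit of finite-dimensional spectral triples in the spectral propinquity.
\item[(b)] If $n$ is even, it has no weak approximation with algebras $M_N(\C)$, $N\to\infty$, and chirality operators $\Gamma_N$ such that $\Gamma_NU_N-U_N\gamma\to0$ strongly.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose there is such an approximation, and write $D=D_M$. Let $b_N$ be bounded, with $b_NU_N-U_Nb\to0$ and $b_N^*U_N-U_Nb^*\to0$ strongly. Then $k_N\rightrightarrows k$ implies $b_Nk_N\rightrightarrows bk$ and $k_Nb_N\rightrightarrows kb$. This applies to $\kappa_N(F)$, to $\Gamma_N$ and to bounded continuous functions of $D_N$.

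Let $\chi$ be continuous, with limits $\pm1$ at $\pm\infty$. Then
\begin{equation}\label{eq:comm}
[\chi(D_N),\kappa_N(F)]\rightrightarrows[\chi(D),F].
\end{equation}
To see this, write $\chi(x)=\frac2\pi\arctan(x/r)+g(x)$ with $g\in C_0(\R)$. The statement holds for $g$ by the previous paragraph. The other term is uniformly small for large $r$, because $\|[\arctan(D/r),b]\|\le\|[D,b]\|/r$ for any self-adjoint $D$. This last bound follows from the Fourier representation of $1/(1+x^2)$. The same statements hold for matrix-valued $F$.

If $t$ is a contraction with $1-t^*t$ and $1-tt^*$ compact, then
\[
\ind t=\tr g(1-t^*t)-\tr g(1-tt^*)
\]
for any continuous $g$ that vanishes near $0$ and has $g(1)=1$. So if these two compact operators converge in the sense of $\rightrightarrows$, the index is eventually equal to that of the limit.

(a) Let $p$ and $p_N$ be the spectral projections of $D$ and $D_N$ above a fixed point outside the spectrum of $D$. For large $N$, $2p_N-1=\chi(D_N)$ for a fixed function $\chi$ as above. Let $v$ be the pull-back of a generator of $\pi_n(\mathrm U(k))$, for large $k$, by a smooth map $M\to S^n$ of degree one. By the index theorem for Toeplitz operators \cite{BD}, $t=pvp$ has index $\pm1$.

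The unitary $v_N$ in the polar decomposition of $\kappa_N(v)$ differs from it by $o(1)$. Put $t_N=p_Nv_Np_N$. Then by \eqref{eq:comm},
\[
p_N-t_N^*t_N=p_N[p_N,v_N]^*[p_N,v_N]p_N\rightrightarrows p-t^*t,
\]
and likewise for $t_Nt_N^*$. So $\ind t_N=\pm1$ for large $N$. But $t_N$ maps a finite-dimensional space to itself and has index zero. The second statement follows from Lemma \ref{lem:weak}.

(b) Let $e$ be a smooth projection-valued function. There are projections $e_N$, in matrices over $M_N(\C)$, with $\|e_N-\kappa_N(e)\|\to0$. Put $\chi(x)=x(1+x^2)^{-1/2}$, $\chi_N=\chi(D_N)$ and $t_N=e_N\chi_Ne_N$. Then
\[
e_N-t_N^2=e_N\bigl(1-\chi_N^2+[\chi_N,e_N]^*[\chi_N,e_N]\bigr)e_N
\]
converges in the sense of $\rightrightarrows$ to the corresponding operator for $D$, as do its products with $(1\pm\Gamma_N)/2$. So for large $N$ the index of $t_N$, from positive to negative chirality, is the index of $D$ twisted by $e$.

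This index is also $z_N\operatorname{rank}e_N$, where the integer $z_N$ is the difference of the multiplicities of $\C^N$ in the two eigenspaces of $\Gamma_N$. The case $e=1$ shows that $Nz_N$ is eventually constant, so $z_N=0$ for large $N$. Hence every twisted index of $D$ vanishes. This contradicts the Atiyah--Singer theorem: pulling back the Bott class of $S^n$ by a map of degree one gives a difference of bundles with index $\pm1$ \cite{LM}.
\end{proof}

Part (a) uses neither a real structure nor any restriction on the finite-dimensional algebras. Together with case (A) of Theorem \ref{thm:main}, it shows that the Dirac triple of $M$ is a limit of finite-dimensional spectral triples in the spectral propinquity exactly when $M$ has even dimension.

\end{document}
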